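\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Forbhom}{\Forb^*_{\mathrm{hom}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\z}{z_{\mathcal{F}}}
\newcommand{\op}{\mathrm{op}}

\title{Estimating the number of subgraphs with a monotone property:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

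\begin{document}

\begin{abstract}
Hoppen, Kohayakawa, Lang, Lefmann and Stagni showed that, if a monotone graph
property is $f$-recoverable, then the normalized logarithm of the number of
spanning subgraphs of a large graph that have the property can be estimated
within $\eps$ from $\poly(f(\eps/6)/\eps)$ random vertices. We give a short,
self-contained proof that uses no theorem on testing partitions or on sampling
constraint satisfaction problems. The main point is that, once a small
quadratic penalty is imposed, an optimal fractional partition places each
vertex according to a Lipschitz function of its degrees into the classes. Such
a partition can be read off, in one step, from one labelled sample.
\end{abstract}
\maketitle

\section{Introduction and main results}

Many numerical features of a dense graph are already visible in a small random
induced subgraph. We say that a graph parameter $z$ can be \emph{estimated
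within $\eps$ with sample complexity $q$} if there is a randomized algorithm
that, for every large enough graph $\Gamma$, is shown the subgraph $\Gamma[Q]$
induced by a uniformly random set $Q$ of $q$ vertices and, with probability at
least $2/3$, returns a number within $\eps$ of $z(\Gamma)$. The subject goes
back to Goldreich, Goldwasser and Ron~\cite{GGR}, and general results based on
regularity were obtained by Fischer and Newman~\cite{FN} and by Alon, Shapira
and Sudakov~\cite{ASS}.

We are concerned with a counting parameter. Let $\cF$ be a possibly infinite
family of graphs and let $\Forb(\cF)$ be the class of \emph{$\cF$-free} graphs,
those with no subgraph isomorphic to a member of $\cF$. Every monotone property
has this form. As in~\cite{HKLLS}, the property is assumed to contain graphs of
all orders, which means that each member of $\cF$ has an edge. Writing
$\Forb(\Gamma,\cF)$ for the set of $\cF$-free spanning subgraphs of $\Gamma$, put
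\[
  \z(\Gamma)=\frac{\log_2|\Forb(\Gamma,\cF)|}{|V(\Gamma)|^2}\in[0,1/2].
\]
For complete graphs $\Gamma$, finding $\z(\Gamma)$ is the classical problem of
counting $\cF$-free graphs; see~\cite{EFR}.

Hoppen, Kohayakawa, Lang, Lefmann and Stagni~\cite{HKLLS} bounded the sample
complexity of $\z$ in terms of \emph{recoverability}. Informally, $\Forb(\cF)$
is $f$-recoverable if every large $\cF$-free graph has an equipartition into at
most $f(\eps)$ classes whose cluster graph is $\eps$-close to receiving no
homomorphism from $\cF$ (Definition~\ref{def:rec}). Our purpose is to give a
simple proof of their main theorem, which we state with an explicit polynomial.

\begin{theorem}[{\cite[Theorem 1.1]{HKLLS}}]\label{thm:main}
Suppose that $\Forb(\cF)$ is $f$-recoverable, let $0<\eps\le1$ and put
$K=\lfloor f(\eps/6)\rfloor$. There is $n_0$ such that, on graphs with at least
$n_0$ vertices, $\z$ can be estimated within $\eps$ with sample complexity
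$O(\eps^{-6}K^2\log(2K))$. The implied constant is absolute.
\end{theorem}

It follows that $\z(\Gamma[Q])$ is itself a good estimate when $Q$ is large
enough; see Corollary~\ref{cor:natural}.

The difficulty in Theorem~\ref{thm:main} is to estimate a maximum over all
partitions of $V(\Gamma)$ into $K$ classes. In~\cite{HKLLS} this is done with
the partition tester of Fischer, Matsliah and Shapira~\cite{FMS}, the canonical
testers of Goldreich and Trevisan~\cite{GT} and a net of cluster graphs. One may
instead follow Fiat and Ron~\cite{FR}, cover the property by finitely many
constraint satisfaction problems, and quote a sampling theorem for these. The
work then lies in that theorem. Results of this kind have been proved by
rebuilding an optimal partition block by block, with a fresh sample for each
block~\cite{AE,GGR}, by cut decompositions and linear programming~\cite{AFKK},
and by a martingale analysis of a greedy process~\cite{MS}. Recently, Bender and
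Krauthgamer~\cite{BK} and Bei and Wu~\cite{BW} reached the optimal dependence on
$\eps$ by combining comparison principles with symmetrization and contraction.
The polynomial reduction from distance estimation to testing of Carenini and
Seth~\cite{CS} also quotes a sampling theorem, due to Bernasconi, Castiglioni,
Celli, Farina and Malavolta. (We know this last theorem only
through~\cite{BW,CS} and make no comparison with its proof.)

Here all of this is replaced by Lemma~\ref{lem:key}, whose proof completes a
square and computes a variance. In an optimal partition, each vertex lies in the
class where it contributes most. A labelled sample reveals these contributions
approximately, but this does not determine the partition, as many vertices may
be close to a tie. We remove the obstacle by changing the partition that we look
for. If the objective carries a small quadratic penalty, then at a fractional
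optimum the position of a vertex is a \emph{Lipschitz} function of its
contributions, and all vertices can be placed simultaneously.

The framework around this observation is borrowed. Trying all labellings of a
sample goes back to~\cite{AKK,GGR}, and evaluating the resulting partitions on
random pairs is from~\cite{GGR}. Bilu, Daniely, Linial and Saks~\cite{BDLS}
recover a maximum cut from one sample under the hypothesis that there are no
near ties. Smoothing a maximum by a strongly convex penalty is standard in
optimization~\cite{Nes}, and our equation~\eqref{eq:fixed} is a Euclidean
analogue of the mean-field equations studied by Eldan and Gross~\cite{EG}. Our
contribution is to use this smoothing to make one round of sampling suffice for
every input graph.

A companion result of~\cite{HKLLS} bounds $f$ in terms of the constants of a
weighted Removal Lemma. It is not needed for Theorem~\ref{thm:main}, but we
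include a direct proof for completeness. The notation is explained in
Section~\ref{sec:notation}.

\begin{theorem}[{\cite[Theorem 1.3]{HKLLS}}]\label{thm:rec}
Given $\cF$ and $\eps$, let $\delta\in(0,1]$ and positive integers $M,k_0$ be
such that every weighted graph $R$ on more than $k_0$ vertices with
$d_1(R,\Forbhom(\cF))\ge\eps$ has $t(F,R)\ge\delta$ for some $F\in\cF$ on at
most $M$ vertices. Then $\Forb(\cF)$ is $f$-recoverable with
$f(\eps)=k_02^{O(M^8/\delta^4)}$.
\end{theorem}

Section~\ref{sec:notation} fixes notation and lists the four textbook
inequalities that we need. In Section~\ref{sec:rec} we state our sampling
result, Theorem~\ref{thm:sample}, and discuss recoverability.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:count}, and
Theorem~\ref{thm:sample} is proved in Section~\ref{sec:proof}. Some comments
are collected in Section~\ref{sec:remarks}.

\section{Notation and tools}\label{sec:notation}

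By a \emph{weighted graph} on $V$ we mean a symmetric matrix
$R\in[0,1]^{V\times V}$. Graphs are simple and are identified with their
adjacency matrices, so that $\Gamma(v,v)=0$. We write $e(\Gamma)$ for the
number of edges of $\Gamma$. Put
\[
 d_1(R,S)=\frac1{|V|^2}\sum_{i,j\in V}|R(i,j)-S(i,j)|
 \quad\text{and}\quad
 t(F,R)=\EE_\psi\prod_{ab\in E(F)}R(\psi(a),\psi(b)),
\]
where $\psi\colon V(F)\to V$ is a uniformly random map. Let $\Forbhom(\cF)$
consist of the weighted graphs $S$ with $t(F,S)=0$ for all $F\in\cF$, and let
$d_1(R,\Forbhom(\cF))$ be the least distance from $R$ to such an $S$ on the same
vertex set. An \emph{equipartition} $\cV=\{V_1,\dots,V_k\}$ of a graph $G$ is a
partition of $V(G)$ into classes whose sizes differ by at most one. Its
\emph{cluster graph} $G/\cV$ is the weighted graph on $[k]$ whose $(i,j)$ entry
is the average of $G$ over $V_i\times V_j$.

We write $\|\cdot\|$ for the Euclidean norm, $\mathbf e_1,\dots,\mathbf e_K$
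for the standard basis of $\RR^K$, and $\Delta$ for the simplex of probability
vectors in $\RR^K$. The point of $\Delta$ nearest to $p\in\RR^K$ is denoted by
$\pi(p)$. As for any closed convex set,
\begin{equation}\label{eq:proj}
  \|\pi(p)-\pi(p')\|\le\|p-p'\|.
\end{equation}
If $\overline X$ is the average of $s$ independent copies of a random vector
$X$, then additivity of variance gives
\begin{equation}\label{eq:var}
  \EE\|\overline X-\EE X\|\le\sqrt{\EE\|X\|^2/s}.
\end{equation}
If $X$ takes values in $[0,1]$, then Hoeffding's inequality~\cite{Hoe} states that
\begin{equation}\label{eq:hoeffding}
  \mathbb P\big(|\overline X-\EE X|>\tau\big)\le2\exp(-2\tau^2s).
\end{equation}
Finally, if $H$ is the binary entropy function and $0<\eta\le1/2$, then
\begin{equation}\label{eq:entropy}
  \sum_{i\le\eta m}\binom mi\le2^{H(\eta)m}\le2^{2\sqrt\eta\,m}.
\end{equation}

\section{Templates and recoverable properties}\label{sec:rec}

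\subsection{Estimation over templates}

A \emph{template} of order $K$ is a $0/1$ matrix $T\in\Forbhom(\cF)$ on the
vertex set $[K]$. The set $\cT_K$ of these templates contains the zero matrix
and has at most $2^{K^2}$ elements. Let $\Gamma$ be a graph on a set $V$ of $n$
vertices. For $T\in\cT_K$ and $\varphi\colon V\to[K]$, let $\Gamma_{T,\varphi}$
be the spanning subgraph of $\Gamma$ formed by the edges $uv$ with
$T(\varphi(u),\varphi(v))=1$. This subgraph is $\cF$-free, since $\varphi$ would
map a copy of $F\in\cF$ in it homomorphically to $T$. The parameter that we
actually estimate is
\[
  m_K(\Gamma)=\frac1{n^2}\max\big\{e(\Gamma_{T,\varphi}):
  T\in\cT_K,\ \varphi\colon V\to[K]\big\}.
\]
No condition is imposed on the sizes of the classes of $\varphi$.

\begin{theorem}\label{thm:sample}
For every positive integer $K$ and every $0<\gamma\le1$, there are an integer
$q=O(\gamma^{-6}K^2\log(2K))$ and a randomized algorithm with the following
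property. If $\Gamma$ has at least $9q^2$ vertices and $Q$ is a uniformly random
set of $q$ of them, then, with probability at least $5/6$, the output of the
algorithm on $\Gamma[Q]$ is within $\gamma$ of $m_K(\Gamma)$.
\end{theorem}

We prove this in Section~\ref{sec:proof}. A bound of the form $\poly(K/\gamma)$
also follows from~\cite{AE,FR}; our interest is in the proof.

\subsection{From recovering partitions to templates}

\begin{definition}[\cite{HKLLS}]\label{def:rec}
Let $f\colon(0,1]\to\RR$. The property $\Forb(\cF)$ is \emph{$f$-recoverable}
if for each $\eta\in(0,1]$ there is $n_f(\eta)$ such that every $\cF$-free graph
$G$ on at least $n_f(\eta)$ vertices has an equipartition $\cV$ into at most
$f(\eta)$ classes with $d_1(G/\cV,\Forbhom(\cF))\le\eta$.
\end{definition}

We use only the following consequence, which says that $G$ has an approximate
homomorphism to a template in the sense of Fox and Zhao~\cite{FZ}.

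\begin{lemma}\label{lem:template}
Let $\Forb(\cF)$ be $f$-recoverable, $\eta\in(0,1]$ and
$L=\lfloor f(\eta)\rfloor$. For every $\cF$-free graph $G$ on
$n\ge\max\{n_f(\eta),3L\}$ vertices there are $T\in\cT_L$ and
$\varphi\colon V(G)\to[L]$ such that all but at most $\eta n^2$ edges of $G$
belong to $G_{T,\varphi}$.
\end{lemma}

\begin{proof}
Take an equipartition $\cV$ into $k\le L$ classes and $S\in\Forbhom(\cF)$ with
$d_1(G/\cV,S)\le\eta$. Let $\varphi$ send each vertex to the index of its class,
and let $T$ be the indicator of the support of $S$, padded with $L-k$ isolated
vertices. Then $T\in\cT_L$. The entries of $G/\cV$ at the zeros of $S$ add up to
at most $\eta k^2$, so at most
$\frac12\eta k^2\lceil n/k\rceil^2\le\frac12\eta(n+k)^2\le\eta n^2$ edges are
lost.
\end{proof}

\subsection{Recoverability of monotone properties}

Nothing in this subsection is used later. The next proof finds a weakly regular
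partition in the sense of Frieze and Kannan~\cite{FK} by the column sampling
argument of Drineas, Kannan and Mahoney~\cite{DKM}, and then concludes as
in~\cite{HKLLS}. For matrices, $\|\cdot\|$ is the Frobenius norm and
$\|\cdot\|_{\op}$ is the operator norm.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Put $s=\lceil(3M^2/\delta)^4\rceil$ and $k=2k_0s2^s$. Let $G$ be an $\cF$-free
graph on $n\ge k$ vertices and let $A=G/n$. By~\eqref{eq:var}, there are
vertices $w_1,\dots,w_s$ such that the matrix
$C(u,v)=\frac1{ns}\sum_jG(u,w_j)G(v,w_j)$ satisfies $\|A^2-C\|\le s^{-1/2}$.
Row $u$ of $C$ depends only on the \emph{type} $(G(u,w_j))_{j\le s}$ of $u$.
Sort the vertices by type and cut the list into $k$ intervals forming an
equipartition $\cV$. Let $P$ be the orthogonal projection that averages a vector
over each class. The classes containing more than one type cover at most
$2^s\cdot2n/k\le n/s$ vertices. The matrix $(I-P)C$ vanishes in all other rows
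and has entries in $[-1/n,1/n]$, so $\|(I-P)C\|\le s^{-1/2}$. Hence
\[
 \|(I-P)A\|_{\op}^2=\|(I-P)A^2(I-P)\|_{\op}\le\|A^2-C\|+\|(I-P)C\|\le2s^{-1/2},
\]
and $A-PAP=(I-P)A+PA(I-P)$ has operator norm at most $3s^{-1/4}\le\delta/M^2$.

Let $F\in\cF$ have at most $M$ vertices. In $t(F,G)$, replace $G$ by $W=nPAP$ on
one edge of $F$ at a time. Each change is an average of numbers
$n^{-1}\langle b,(A-PAP)c\rangle$ with $b,c\in[0,1]^n$, so it is at most
$\delta/M^2$. No homomorphism from $F$ to $G$ is injective, and $W$ is obtained
from $G/\cV$ by replacing each vertex with at least $n/k-1$ copies. Therefore
\[
 (1-k/n)^M\,t(F,G/\cV)\le t(F,W)\le t(F,G)+\delta/2\le M^2/n+\delta/2.
\]
For large $n$ this gives $t(F,G/\cV)<\delta$ for all such $F$. Since $k>k_0$, we
have $d_1(G/\cV,\Forbhom(\cF))<\eps$.
\end{proof}

\begin{remark}
Constants as in Theorem~\ref{thm:rec} exist for all $\cF$ and $\eps\in(0,1]$; we
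recall the reduction from~\cite{HKLLS}. Let $\cF'$ consist of the graphs that
receive a homomorphism from a member of $\cF$. The Removal Lemma of Alon and
Shapira~\cite{AS} gives $M'$, $\delta'>0$ and $k_0\ge3/\eps$ such that any graph
$J$ on more than $k_0$ vertices, at $d_1$-distance at least $\eps/3$ from all
$\cF'$-free graphs, has $t(F',J)\ge\delta'$ for some $F'\in\cF'$ of order at
most $M'$. For each of these finitely many $F'$ fix some $F\in\cF$ that maps to
it, and let $M$ bound the orders of the chosen graphs. Given $R$ as in the
theorem, let $J$ consist of the pairs $i\ne j$ with $R(i,j)\ge\eps/3$. If $J'$
is $\cF'$-free, then the entrywise product $R\circ J'$ lies in $\Forbhom(\cF)$,
so $\eps\le d_1(R,R\circ J')\le d_1(J,J')+2\eps/3$. Thus the Removal Lemma
applies to $J$ and yields some $F'$. The corresponding $F$ embeds in a graph
obtained from $F'$ by at most $M$ vertex duplications. By Cauchy--Schwarz, the
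density in $J$ after a duplication is at least the square of the density before
it. Hence $t(F,R)\ge(\eps/3)^{M^2}(\delta')^{2^M}$, which serves as $\delta$.
\end{remark}

\section{Estimation of \texorpdfstring{$\z$}{z}}\label{sec:count}

We compare $\z$ with $m_K$ by the counting scheme of Erd\H{o}s, Frankl and
R\"odl~\cite{EFR}, which is also used in~\cite{HKLLS}. It is convenient to apply
recoverability at two scales. The finer one pays for the entropy of the
exceptional edges and affects only the lower bound on $n$, so that $K$ can be
taken at the scale $\eps/6$.

\begin{theorem}\label{thm:count}
Let $\Forb(\cF)$ be $f$-recoverable and $0<\eps\le1$. Put
$K=\lfloor f(\eps/6)\rfloor$, $\eta=(\eps/24)^2$ and $L=\lfloor f(\eta)\rfloor$.
Every graph $\Gamma$ on $n\ge N=\max\{n_f(\eps/6),n_f(\eta),3K,24L/\eps\}$
vertices satisfies
\[
  m_K(\Gamma)\le\z(\Gamma)\le m_K(\Gamma)+\eps/3.
\]
\end{theorem}

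\begin{proof}
All spanning subgraphs of $\Gamma_{T,\varphi}$ are $\cF$-free, which gives the
first inequality. Let $\ex(\Gamma)$ be the largest number of edges of a graph in
$\Forb(\Gamma,\cF)$. Applying Lemma~\ref{lem:template} at scale $\eps/6$ to a
graph that attains it, we get $\ex(\Gamma)\le(m_K(\Gamma)+\eps/6)n^2$.

By the same lemma at scale $\eta$, every $G\in\Forb(\Gamma,\cF)$ is obtained by
choosing $T\in\cT_L$, a map $\varphi\colon V(\Gamma)\to[L]$, a subset of the
edges of $\Gamma_{T,\varphi}$ and at most $\eta n^2$ further edges. As
$e(\Gamma_{T,\varphi})\le\ex(\Gamma)$, inequality~\eqref{eq:entropy} yields
\[
  |\Forb(\Gamma,\cF)|\le2^{L^2}\cdot L^n\cdot2^{\ex(\Gamma)}\cdot2^{\eps n^2/12}.
\]
Since $L^2+n\log_2L\le2Ln\le\eps n^2/12$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:sample} with $\gamma=\eps/6$, let $q$ be
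its sample size, and put $n_0=\max\{N,9q^2\}$. By Theorem~\ref{thm:count}, if
$\Gamma$ has at least $n_0$ vertices, then the output is within $\eps/2$ of
$\z(\Gamma)$ with probability at least $5/6$.
\end{proof}

The estimator considered in~\cite{HKLLS} is the value of $\z$ on the sample, and
its analysis there evaluates $f$ at a point of order $\eps^2$. The double
sampling trick of~\cite{GGR} gives this version as well.

\begin{corollary}\label{cor:natural}
In the setting of Theorem~\ref{thm:count}, let
$n_0=\max\{n_f(\eps/6),n_f(\eta),\poly(K,L,1/\eps)\}$ be the number just
defined. If $n_0\le\ell\le|V(\Gamma)|$ and $U$ is a uniformly random set of
$\ell$ vertices of $\Gamma$, then $|\z(\Gamma[U])-\z(\Gamma)|\le\eps$ with
probability at least $2/3$.
\end{corollary}

\begin{proof}
A uniformly random $q$-subset $Q$ of $U$ is also a uniformly random $q$-subset
of $V(\Gamma)$. With probability at least $1-2/6$, the output of the algorithm
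on $\Gamma[Q]$ is therefore within $\eps/2$ of both $\z(\Gamma[U])$ and
$\z(\Gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sample}}\label{sec:proof}

Let $\Gamma$ be a graph on a set $V$ of $n$ vertices. A \emph{fractional
partition} is a family $x=(x_v)_{v\in V}$ of points of $\Delta$. For
$T\in\cT_K$, put
\[
  \val(T,x)=\frac1{2n^2}\sum_{u,v\in V}\Gamma(u,v)\langle x_u,Tx_v\rangle.
\]
This is the expectation of $e(\Gamma_{T,\varphi})/n^2$ when the labels
$\varphi(v)$ are drawn independently from the distributions $x_v$. Consequently
\begin{equation}\label{eq:relax}
  m_K(\Gamma)=\max_{T,x}\val(T,x).
\end{equation}

Fix $\tau>0$ and let $s=\lceil K^2/\tau^4\rceil$. Given vertices
$w_1,\dots,w_s$, each pair $(T,a)\in\cT_K\times[K]^s$ defines a fractional
partition $y^{T,a}$ by
\begin{equation}\label{eq:candidate}
  y^{T,a}_v=\pi\Big(\frac1{\tau s}\sum_{j=1}^s\Gamma(v,w_j)\,T\mathbf e_{a_j}\Big).
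\end{equation}
To find $y^{T,a}_v$ one needs to know only which of the $w_j$ are adjacent to
$v$.

\begin{lemma}\label{lem:key}
If $w_1,\dots,w_s\in V$ are chosen independently and uniformly at random, then
\[
  \EE\max_{T,a}\val(T,y^{T,a})\ge m_K(\Gamma)-2\tau.
\]
\end{lemma}

\begin{proof}
Fix a template $T$ attaining the maximum in~\eqref{eq:relax}, and let $x$
maximize
\[
  \Phi(x)=\val(T,x)-\frac\tau{2n}\sum_{v\in V}\|x_v\|^2
\]
over the compact set $\Delta^V$. The penalty lies between $0$ and $\tau/2$, so
$\val(T,x)\ge m_K(\Gamma)-\tau/2$. Let
$h_v=\frac1n\sum_u\Gamma(v,u)Tx_u$. Since $\Gamma$ has no loops, $h_v$ does not
involve $x_v$, and the terms of $\Phi$ that do involve $x_v$ add up to
\[
  \frac1n\langle x_v,h_v\rangle-\frac\tau{2n}\|x_v\|^2
  =\frac{\|h_v\|^2}{2\tau n}-\frac\tau{2n}\Big\|x_v-\frac{h_v}\tau\Big\|^2.
\]
Changing $x_v$ alone cannot increase $\Phi$, and therefore
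\begin{equation}\label{eq:fixed}
  x_v=\pi(h_v/\tau)\qquad\text{for every }v\in V.
\end{equation}

Now draw each label $a_j$ independently from the distribution $x_{w_j}$, and
write $y=y^{T,a}$. For fixed $v$, the vectors $\Gamma(v,w_j)T\mathbf e_{a_j}$
are independent and identically distributed, lie in $\{0,1\}^K$ and have
mean~$h_v$. Comparing~\eqref{eq:candidate} with~\eqref{eq:fixed}, we obtain
from~\eqref{eq:proj} and~\eqref{eq:var} that
\[
  \EE\|x_v-y_v\|_1\le\sqrt K\;\EE\|x_v-y_v\|
  \le\frac{\sqrt K}\tau\sqrt{\frac Ks}\le\tau.
\]
The matrix $T$ is symmetric and maps $\Delta$ into $[0,1]^K$, so
\[
  \langle x_u,Tx_v\rangle-\langle y_u,Ty_v\rangle
  =\langle x_u-y_u,Tx_v\rangle+\langle Ty_u,x_v-y_v\rangle
  \le\|x_u-y_u\|_1+\|x_v-y_v\|_1.
\]
Summing over the edges and taking expectations gives
$\EE\val(T,y)\ge\val(T,x)-\tau\ge m_K(\Gamma)-2\tau$. The maximum in the
statement is always at least $\val(T,y)$.
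\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $\tau=\gamma/37$, let $s$ be as above, and put
\[
 r=\big\lceil\tau^{-2}\ln(36\cdot2^{K^2}K^s)\big\rceil,\qquad
 q=s+2r=O(\gamma^{-6}K^2\log(2K)).
\]
The algorithm lists the sampled vertices in random order as
$w_1,\dots,w_s,u_1,v_1,\dots,u_r,v_r$ and returns $\max_{T,a}Z_{T,a}$, where
\[
  Z_{T,a}=\frac1{2r}\sum_{i=1}^r\Gamma(u_i,v_i)
  \big\langle y^{T,a}_{u_i},Ty^{T,a}_{v_i}\big\rangle.
\]
By~\eqref{eq:candidate}, this uses only adjacencies between sampled vertices.

Suppose first that the $q$ vertices are drawn independently and uniformly. Each
of the following statements fails with probability at most $1/18$.
\begin{enumerate}
\item We have $0\le m_K(\Gamma)-\max_{T,a}\val(T,y^{T,a})\le36\tau$. Indeed, the
difference is nonnegative by~\eqref{eq:relax} and has mean at most $2\tau$ by
Lemma~\ref{lem:key}, so Markov's inequality applies.
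\item We have $|Z_{T,a}-\val(T,y^{T,a})|\le\tau$ for all $(T,a)$. Indeed, given
$w_1,\dots,w_s$, each $Z_{T,a}$ is an average of $r$ independent copies of a
variable in $[0,1]$ with mean $\val(T,y^{T,a})$. Apply~\eqref{eq:hoeffding} and
sum over the at most $2^{K^2}K^s$ pairs $(T,a)$.
\item The $q$ vertices are distinct. Indeed, $\binom q2/n\le1/18$.
\end{enumerate}
Thus all three hold with probability at least $5/6$, and so (1) and~(2) hold
with probability at least $5/6$ conditionally on~(3). Under this conditioning
the vertices form a uniformly random $q$-set in random order. Finally, (1)
and~(2) place the output within $37\tau=\gamma$ of $m_K(\Gamma)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have aimed at a short argument rather than a good exponent. For fixed $K$ our
sample has order $\eps^{-6}$, whereas the methods of~\cite{BW,BK} achieve order
$\eps^{-2}$ for the underlying partition problems.

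The sample size in Theorem~\ref{thm:main} depends only on $f(\eps/6)$ and
$\eps$. By contrast, the threshold in Corollary~\ref{cor:natural} cannot be
bounded in terms of $f$ and $\eps$ alone. To see this, let $\cF$ consist of the
star with $d$ edges. An $\cF$-free graph on $n$ vertices has fewer than $dn/2$
edges, so $\Forb(\cF)$ is $f$-recoverable with $f\equiv1$ for every $d$, and
$\z$ tends to $0$ on large complete graphs. However, on a complete graph with
$2\le\ell\le d$ vertices it equals $\binom\ell2/\ell^2\ge1/4$. This is one
reason to estimate $\z$ through $m_K$.

\begin{thebibliography}{99}

\bibitem{AFKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski,
\emph{Random sampling and approximation of MAX-CSPs}, J. Comput. System Sci.
\textbf{67} (2003), 212--243.

\bibitem{AS} N.~Alon and A.~Shapira, \emph{Every monotone graph property is
testable}, SIAM J. Comput. \textbf{38} (2008), 505--522.

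\bibitem{ASS} N.~Alon, A.~Shapira and B.~Sudakov, \emph{Additive approximation
for edge-deletion problems}, Ann. of Math. \textbf{170} (2009), 371--411.

\bibitem{AE} G.~Andersson and L.~Engebretsen, \emph{Property testers for dense
constraint satisfaction programs on finite domains}, Random Structures
Algorithms \textbf{21} (2002), 14--32.

\bibitem{AKK} S.~Arora, D.~Karger and M.~Karpinski, \emph{Polynomial time
approximation schemes for dense instances of NP-hard problems}, J. Comput.
System Sci. \textbf{58} (1999), 193--210.

\bibitem{BW} X.~Bei and W.~Wu, \emph{The optimizer's windfall: bounding
hindsight gain under random restrictions}, arXiv:2611.03468 (2026).

\bibitem{BK} I.~Bender and R.~Krauthgamer, \emph{Optimal sample complexity for
Max-Cut}, arXiv:2611.03205 (2026).

\bibitem{BDLS} Y.~Bilu, A.~Daniely, N.~Linial and M.~Saks, \emph{On the
practically interesting instances of MAXCUT}, arXiv:1205.4893 (2012).

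\bibitem{CS} G.~Carenini and C.~Seth, \emph{Testing implies distance estimation
with polynomial loss}, arXiv:2611.04276 (2026).

\bibitem{DKM} P.~Drineas, R.~Kannan and M.~W. Mahoney, \emph{Fast Monte Carlo
algorithms for matrices II: computing a low-rank approximation to a matrix},
SIAM J. Comput. \textbf{36} (2006), 158--183.

\bibitem{EG} R.~Eldan and R.~Gross, \emph{Decomposition of mean-field Gibbs
distributions into product measures}, Electron. J. Probab. \textbf{23} (2018).

\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl and V.~R\"odl, \emph{The asymptotic number
of graphs not containing a fixed subgraph and a problem for hypergraphs having
no exponent}, Graphs Combin. \textbf{2} (1986), 113--121.

\bibitem{FR} N.~Fiat and D.~Ron, \emph{On efficient distance approximation for
graph properties}, arXiv:2001.01452 (2020).

\bibitem{FMS} E.~Fischer, A.~Matsliah and A.~Shapira, \emph{Approximate
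hypergraph partitioning and applications}, SIAM J. Comput. \textbf{39} (2010),
3155--3185.

\bibitem{FN} E.~Fischer and I.~Newman, \emph{Testing versus estimation of graph
properties}, SIAM J. Comput. \textbf{37} (2007), 482--501.

\bibitem{FZ} J.~Fox and Y.~Zhao, \emph{Removal lemmas and approximate
homomorphisms}, arXiv:2104.11626 (2021).

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and
applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron, \emph{Property testing and
its connection to learning and approximation}, J. ACM \textbf{45} (1998),
653--750.

\bibitem{GT} O.~Goldreich and L.~Trevisan, \emph{Three theorems regarding
testing graph properties}, Random Structures Algorithms \textbf{23} (2003),
23--57.

\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

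\bibitem{HKLLS} C.~Hoppen, Y.~Kohayakawa, R.~Lang, H.~Lefmann and H.~Stagni,
\emph{Estimating parameters associated with monotone properties},
arXiv:1707.08225 (2017).

\bibitem{MS} C.~Mathieu and W.~Schudy, \emph{Yet another algorithm for dense max
cut: go greedy}, Proc. 19th ACM-SIAM Symposium on Discrete Algorithms, 2008,
176--182.

\bibitem{Nes} Yu.~Nesterov, \emph{Smooth minimization of non-smooth functions},
Math. Program. \textbf{103} (2005), 127--152.

\end{thebibliography}
\end{document}
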